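\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ck}{\mathcal K}
\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\GCat}{\mathbf{G}\text{-}\mathbf{Cat}}
\newcommand{\Gray}{\mathbf{Gray}}
\newcommand{\psd}{\mathbf{Psd}}
\newcommand{\ch}{\mathrm{ch}}
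\newcommand{\ev}{\mathrm{ev}}
\newcommand{\one}{\mathbf 1}
\newcommand{\pto}{\rightsquigarrow}

\title[Symmetry of the skew structure on Gray-categories]{A short proof that the skew monoidal structure on Gray-categories is symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourke and Lobbia have shown that their closed skew monoidal structure on Gray-categories, with internal hom $\psd(\ca,\cb)$, is symmetric. We give a shorter proof. It rests on a coherence theorem, proved here by a Yoneda argument: the comparison from the tensor product to the cartesian product is fully faithful on $3$-cells. The symmetry then only has to be built on cells of dimension at most two, where it is a relabelling, and its axioms hold by uniqueness.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Weak transformations between Gray-categories do not fit into any monoidal biclosed structure on the category $\GCat$ of Gray-categories and Gray-functors \cite{BG15,Crans}. They do fit into a closed \emph{skew} monoidal structure. Building on Gohla's mapping spaces \cite{Gohla}, Bourke and Lobbia \cite{BL} constructed such a structure $(\GCat,\otimes_p,\one)$, whose internal hom $\psd(\ca,\cb)$ has pseudomaps as objects and pseudo-transformations as $1$-cells. In \cite{BLsym} they proved the following result, which they apply to semi-strict $4$-categories in \cite{BL4}.

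\begin{theorem*}[Theorem~\ref{thm:main}]
$(\GCat,\otimes_p,\one)$ is symmetric skew monoidal in the sense of Bourke and Lack \cite{BLack}.
\end{theorem*}

This asks for coherent isomorphisms $(\cx\otimes_p\ca)\otimes_p\cb\cong(\cx\otimes_p\cb)\otimes_p\ca$. The proof in \cite{BLsym} obtains them by permuting the variables in multimaps of arity up to four. Permuting variables reverses adjoint equivalences, so the structural $3$-cells have to be replaced by mates. Most of the work lies in showing that these mates satisfy the required axioms and respect composition and substitution.

The purpose of this paper is to give a proof that needs none of those calculations. They are replaced by one statement about a product of \emph{two} factors.

\begin{theorem*}[Theorem~\ref{thm:coherence}]
The comparison $\pi\colon\cx\otimes_p\ca\to\cx\times\ca$ is fully faithful on $3$-cells.
\end{theorem*}

Given this, the $3$-dimensional part of the symmetry is inherited from the cartesian product. What remains of a multimap is a pseudomap in each variable, together with $2$-cells in both directions across each square spanned by two $1$-cells. We call this a \emph{frame}. Its definition involves no ordering of the variables, and this gives the symmetry. The axioms then hold because both sides of each are lifts of the same Gray-functor with the same frame.

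The closest precedent is one dimension lower. The comparison from the Gray tensor product of $2$-categories to the cartesian product is locally fully faithful, and Bourke and Gurski \cite{BG17} use this to construct its symmetric monoidal structure. They attribute the underlying factorisation to Lack; see also \cite{Gurski}. Our strategy is modelled on theirs. The use of representable functors to produce normal forms is also a well-known method for coherence problems \cite{CDS,JS}. That the symmetry should exchange the two halves of each adjoint equivalence is the idea of \cite{BLsym}. We have not found Theorem~\ref{thm:coherence} in the literature.

No result of \cite{BLsym} is used. Besides the construction of $(\GCat,\otimes_p,\one)$ and basic enriched category theory \cite{Kelly}, we rely on the $2$-categorical fact just mentioned and on Gohla's pseudomap classifier and path space. These are recalled in Section~\ref{sec:background}. Section~\ref{sec:frames} introduces frames and shows that they control lifting along Gray-functors which are fully faithful on $3$-cells. Section~\ref{sec:coherence} proves Theorem~\ref{thm:coherence}, and Section~\ref{sec:symmetry} constructs the symmetry and verifies its axioms.

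\section{Background on pseudo-transformations and skew structures}\label{sec:background}

In this section we fix notation and state the known results that we use.

\subsection{Gray-categories}

We write $\Gray$ for the category of $2$-categories with the pseudo Gray tensor product $\otimes_G$. Its internal hom $[\ck,\mathcal L]$ consists of $2$-functors, pseudonatural transformations and modifications.

In a Gray-category, juxtaposition denotes composition of $1$-cells and whiskering by $1$-cells, and $\cdot$ denotes composition along a $1$-cell. For $2$-cells $\rho\colon p\to p'$ and $\sigma\colon q\to q'$, the interchange isomorphism is
\[
(\sigma:\rho)\colon (q'\rho)\cdot(\sigma p)\to(\sigma p')\cdot(q\rho).
\]
It is an identity if $\rho$ or $\sigma$ is. We write $[\Gamma_1;\dots;\Gamma_n]$ for the pasting, in a hom $2$-category, which applies the $3$-cell $\Gamma_1$ first and $\Gamma_n$ last, each to the appropriate part of a composite of $2$-cells.

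A Gray-functor is \emph{fully faithful on $3$-cells} if it induces a bijection on the $3$-cells between any two parallel $2$-cells. A Gray-category is \emph{chaotic} if there is exactly one $3$-cell from any $2$-cell to any parallel one. Keeping the cells of $\cc$ of dimension at most two, with their compositions, gives a chaotic Gray-category $\cc^\ch$ and a natural Gray-functor $\cc\to\cc^\ch$. A Gray-functor $\cv\to\cw$ is fully faithful on $3$-cells just when it induces an isomorphism
\begin{equation}\label{eq:pullback}
\cv\cong\cw\times_{\cw^\ch}\cv^\ch .
\end{equation}

We write $\cx\boxtimes\cb$ for the usual tensor product of enriched categories \cite[Section~1.4]{Kelly}, whose homs are $\cx(x,y)\otimes_G\cb(a,b)$. In it, a $1$-cell from either factor commutes strictly with all cells from the other. The comparison $\ck\otimes_G\mathcal L\to\ck\times\mathcal L$ is locally fully faithful for all $2$-categories $\ck$ and $\mathcal L$ \cite[Section~3]{BG17}. Hence $\cx\boxtimes\cb\to\cx\times\cb$ is fully faithful on $3$-cells.

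\subsection{Pseudo-transformations}\label{sec:psd}

We recall $\psd(\ca,\cc)$ from \cite[Section~6 and Appendices~A and~B]{BL}, writing all components as subscripts. Here $g,g'\colon a\to b$ and $h\colon b\to c$ are $1$-cells of $\ca$, and $\psi\colon g\to g'$ is a $2$-cell.

\begin{itemize}
\item A \emph{pseudomap} $x\colon\ca\pto\cc$ consists of objects $x_a$, of $2$-functors $x_{(-)}\colon\ca(a,b)\to\cc(x_a,x_b)$ preserving identity $1$-cells, and of invertible $2$-cells $x_{h,g}\colon x_hx_g\to x_{hg}$, the \emph{compositors}, which are identities when $g$ or $h$ is. The remaining axioms are equations between $2$-cells or between $3$-cells. Gray-functors are the pseudomaps with identity compositors. A composite $P'P$ has compositors $P'(P_{h,g})\cdot P'_{Ph,Pg}$.

\item A \emph{lax transformation} $f\colon x\to y$ has components $f_a\colon x_a\to y_a$ and
\begin{align*}
f_g&\colon y_gf_a\to f_bx_g,\\
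f_\psi&\colon (f_bx_\psi)\cdot f_g\to f_{g'}\cdot(y_\psi f_a),\\
f_{h,g}&\colon (f_cx_{h,g})\cdot(f_hx_g)\cdot(y_hf_g)\to f_{hg}\cdot(y_{h,g}f_a),
\end{align*}
with $f_{h,g}$ invertible and $f_{1_a}=1$. The remaining axioms are equations between parallel pastings of $3$-cells. In a \emph{pseudo-transformation} each $f_\psi$ is invertible, and each $f_g$ comes with an adjoint equivalence $f^o_g\dashv f_g$, with unit $\eta_{f,g}$ and counit $\epsilon_{f,g}$, which is the identity when $g$ is.

\item A \emph{pseudo-modification} $\mu\colon u\to u'$ between $u,u'\colon z\to x$ has components $\mu_a\colon u_a\to u'_a$ and invertible $3$-cells $\mu_g\colon u'_g\cdot(x_g\mu_a)\to(\mu_bz_g)\cdot u_g$, such that $\mu_{1_a}=1$ and
\begin{align}
[\mu_g;\,(\mu_b:z_\psi);\,u_\psi]&=[u'_\psi;\,(x_\psi:\mu_a)^{-1};\,\mu_{g'}],\label{eq:M1}\\
[x_h\mu_g;\,\mu_hz_g;\,(\mu_c:z_{h,g});\,u_{h,g}]&=[u'_{h,g};\,(x_{h,g}:\mu_a)^{-1};\,\mu_{hg}].\label{eq:M2}
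\end{align}

\item A \emph{perturbation} $\Gamma\colon\mu\to\mu'$ has components $\Gamma_a\colon\mu_a\to\mu'_a$ with $[\mu_g;\Gamma_bz_g]=[x_g\Gamma_a;\mu'_g]$.
\end{itemize}

The evaluations $\ev_a\colon\psd(\ca,\cc)\to\cc$ are Gray-functors, identity cells have identity components, and $(\mu'\cdot\mu)_g=[\mu'_g;\mu_g]$. For $\mu\colon u\to u'\colon z\to x$ and $\phi\colon f\to f'\colon x\to y$, composition and whiskering are given by
\begin{align}
(fu)_g&=(f_bu_g)\cdot(f_gu_a),\label{eq:C1}\\
(f\mu)_g&=[(f_g:\mu_a)^{-1};\,f_b\mu_g],\label{eq:C2}\\
(fu)_\psi&=[f_bu_\psi;\,f_\psi u_a],\label{eq:C3}\\
(fu)_{h,g}&=[(f_h:u_g)^{-1};\,f_cu_{h,g};\,f_{h,g}u_a],\label{eq:C4}\\
(\phi u)_g&=[\phi_gu_a;\,(\phi_b:u_g)],\label{eq:C5}
\end{align}
where \eqref{eq:C1} carries the composite adjoint equivalence.

\subsection{The pseudomap classifier and the path space}\label{sec:gohla}

We need two constructions of Gohla; see also \cite[Section~3]{BL}.

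First, there is a pseudomap $\kappa\colon\ca\pto Q\ca$ such that each pseudomap out of $\ca$ is $H\kappa$ for a unique Gray-functor $H$. The Gray-functor $\delta\colon Q\ca\to\ca$ with $\delta\kappa=1$ is fully faithful on $3$-cells \cite[Section~2]{Gohla}. Both $\kappa$ and $\delta$ are the identity on objects.

Second, each Gray-category $\cc$ has a \emph{path space} \cite[Section~3]{Gohla}. This is a Gray-category with the following cells.
\begin{itemize}
\item An object is a $1$-cell $j$ of $\cc$.
\item A $1$-cell $j\to k$ is a triple $(p,q,\theta)$ with $\theta\colon qj\to kp$. We call $\theta$ its \emph{filler}.
\item A $2$-cell $(p,q,\theta)\to(p',q',\theta')$ is a triple $(\rho,\sigma,\Theta)$ with $\rho\colon p\to p'$, $\sigma\colon q\to q'$ and $\Theta\colon(k\rho)\cdot\theta\to\theta'\cdot(\sigma j)$. We call $\Theta$ its \emph{face}.
\item A $3$-cell $(\rho,\sigma,\Theta)\to(\rho',\sigma',\Theta')$ is a pair $(\Gamma\colon\rho\to\rho',\ \Delta\colon\sigma\to\sigma')$ such that
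\begin{equation}\label{eq:cylinder}
[\Theta;\Delta j]=[k\Gamma;\Theta'].
\end{equation}
\end{itemize}
The composite $(\bar p,\bar q,\bar\theta)(p,q,\theta)$ has filler $(\bar\theta p)\cdot(\bar q\theta)$, and $2$-cells compose by pasting their faces. Whiskering $(\rho,\sigma,\Theta)$ by $(\bar p,\bar q,\bar\theta)$ on the left or on the right gives, respectively, the face
\begin{equation}\label{eq:whisker}
[(\bar\theta:\rho);\,\bar q\Theta]\qquad\text{or}\qquad[\Theta\bar p;\,(\sigma:\bar\theta)^{-1}].
\end{equation}
Taking the domain and codomain of each object, and forgetting fillers and faces, is a Gray-functor to $\cc\times\cc$. Lax transformations $f\colon x\to y$ are exactly the pseudomaps from $\ca$ to the path space lying over $(x,y)$, with $f_g$ as the filler at $g$ and with $f_\psi$ and $f_{h,g}$ as the faces at $\psi$ and at the compositor. This is how Gohla defines them.

We write $\cp\cc$ for the sub-Gray-category of the path space obtained by requiring all fillers to be equivalences and all faces to be invertible.

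\subsection{The skew monoidal structure}\label{sec:skew}

From now on $\otimes$ means $\otimes_p$. By \cite[Section~6]{BL} there is a skew monoidal structure on $\GCat$ with $-\otimes\ca\dashv\psd(\ca,-)$, whose unit is the terminal Gray-category $\one$. Its constraints are
\[
\alpha\colon(\cx\otimes\ca)\otimes\cb\to\cx\otimes(\ca\otimes\cb),\qquad l\colon\one\otimes\ca\to\ca,\qquad r\colon\cx\to\cx\otimes\one .
\]
We suppress the unit $\cx\to\psd(\ca,\cx\otimes\ca)$ of the adjunction. Thus an object $x$, a $1$-cell $f$ and a $2$-cell $\phi$ of $\cx$ have components $x_a$, $x_g$, $f_a$, $f_g$, $\phi_g$ and so on, which are cells of $\cx\otimes\ca$. By the universal property, every object of $\cx\otimes\ca$ has the form $x_a$. We call
\begin{equation}\label{eq:mixed}
f_g,\quad f^o_g,\quad \eta_{f,g},\quad\epsilon_{f,g},\quad f_\psi,\quad f_{h,g},\quad\phi_g
\end{equation}
the \emph{mixed cells}. A tensor product $H\otimes H'$ of Gray-functors acts on components in the evident way, sending $f_g$ to $(Hf)_{H'g}$, for instance.

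The map $l$ is the transpose of the identity pseudomap. The map $r$ takes components at the unique object of $\one$, and it is invertible because $\ev\colon\psd(\one,\cc)\to\cc$ is. The associator is described in Section~\ref{sec:words}. The \emph{comparison} is the natural Gray-functor
\[
\pi=(\pi_1,\pi_2)\colon\cx\otimes\ca\to\cx\times\ca,\qquad \pi_1=r^{-1}(1\otimes{!}),\quad\pi_2=l({!}\otimes1).
\]
It sends $(-)_a$ and $x_{(-)}$ to the inclusions $(-,a)$ and $(x,-)$. It sends the mixed cells to identities, since $1\otimes{!}$ and ${!}\otimes1$ already do so.

A \emph{symmetry} \cite[Definition~2.2]{BLack} is a natural family $s\colon(\cx\otimes\ca)\otimes\cb\to(\cx\otimes\cb)\otimes\ca$ with $ss=1$ that satisfies the following four equations between maps out of $((\cx\otimes\ca)\otimes\cb)\otimes\cc$:
\begin{equation}\label{eq:axioms}
\begin{aligned}
s\,(s\otimes1)\,s&=(s\otimes1)\,s\,(s\otimes1), &\qquad s\,\alpha&=(\alpha\otimes1)\,s\,(s\otimes1),\\
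s\,(\alpha\otimes1)&=\alpha\,(s\otimes1)\,s, & (1\otimes s)\,\alpha\,(\alpha\otimes1)&=\alpha\,(\alpha\otimes1)\,s.
\end{aligned}
\end{equation}

\section{An unordered presentation of multimaps in low dimensions}\label{sec:frames}

In this section we isolate the part of a multimap that does not depend on the order of its variables. We then show that this part is all one needs in order to lift along a Gray-functor which is fully faithful on $3$-cells.

\subsection{Frames}

\begin{defn}\label{def:frame}
Let $(\cx_i)_{i\in I}$ be Gray-categories indexed by a finite non-empty set. A \emph{frame} $F$ on $(\cx_i)$ in $\cc$ consists of:
\begin{itemize}
\item an object of $\cc$ for each family of objects $(x_i\in\cx_i)_{i\in I}$;
\item for each $i$ and each choice of objects in the other variables, a pseudomap $F_i\colon\cx_i\pto\cc$ taking the given values on objects, called an \emph{axis};
\item for each ordered pair $i\ne k$, each pair of $1$-cells $f$ of $\cx_i$ and $g$ of $\cx_k$, and each choice of objects in the other variables, a $2$-cell
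\[
F\langle f,g\rangle\colon (F_kg)(F_if)\to(F_if)(F_kg),
\]
called a \emph{crossing}, which is an identity if $f$ or $g$ is.
\end{itemize}
The fixed objects are omitted from the notation. The frame is \emph{tight} in a variable $0\in I$ if the axes $F_0$ are Gray-functors and, for composable $f,f'$ in $\cx_0$ and $g$ in any other variable,
\begin{equation}\label{eq:tight}
\begin{aligned}
F\langle f'f,g\rangle&=\bigl((F_0f')\,F\langle f,g\rangle\bigr)\cdot\bigl(F\langle f',g\rangle\,(F_0f)\bigr),\\
F\langle g,f'f\rangle&=\bigl(F\langle g,f'\rangle\,(F_0f)\bigr)\cdot\bigl((F_0f')\,F\langle g,f\rangle\bigr).
\end{aligned}
\end{equation}
\end{defn}

No relation is imposed between $F\langle f,g\rangle$ and $F\langle g,f\rangle$. A frame in one variable is a pseudomap. The \emph{trivial frame} $D$ in $\prod_i\cx_i$ has the inclusions as axes and identities as crossings.

Frames can be substituted into one another. For a pseudomap $P$ and a $2$-cell $\sigma\colon gf\to f'g'$ between specified composites, put
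\[
P_*\sigma=P_{f',g'}^{-1}\cdot P\sigma\cdot P_{g,f}\colon (Pg)(Pf)\to(Pf')(Pg').
\]
Let $G$ be a frame on $(\cy_m)$ in $\cc$, and for each $m$ let $F^m$ be a frame on $(\cx_i)_{i\in I_m}$ in $\cy_m$, the sets $I_m$ being disjoint. The frame $G(F^m)_m$ has axes $G_mF^m_i$. Its crossing at $f$ in $\cx_i$ and $g$ in $\cx_k$, where $i\in I_m$ and $k\in I_n$, is
\[
(G_m)_*F^m\langle f,g\rangle\quad\text{if }m=n,\qquad\qquad G\langle F^m_if,F^n_kg\rangle\quad\text{if }m\ne n.
\]
When $G$ is a pseudomap we write $G\circ F$.

Substitution is unital and associative. For the axes, this is associativity of composition of pseudomaps. For a crossing in a threefold substitution, both bracketings take the crossing of the frame at which the two variables separate and push it forward along the axes outside that frame. The results agree because $(P'P)_*=P'_*P_*$, by the formula for the compositors of $P'P$.

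\subsection{The frame of a tensor product}\label{sec:words}

There is a frame $E$ on $(\cx,\ca)$ in $\cx\otimes\ca$ with axes $(-)_a$ and $x_{(-)}$ and with crossings
\[
E\langle f,g\rangle=f_g,\qquad E\langle g,f\rangle=f^o_g .
\]
It satisfies
\begin{equation}\label{eq:E}
\pi\circ E=D,\qquad (H\otimes H')\circ E=E(H,H'),\qquad \alpha\circ E(E,1)=E(1,E).
\end{equation}
The first two equations were noted in Section~\ref{sec:skew}.

The third is part of the definition of $\alpha$. In \cite{BL}, the associator is the Gray-functor that carries the ternary map $U\circ_1U$ to $U\circ_2U$, where $U$ denotes the universal binary map, whose frame is $E$. Fixing one of the three variables in $U\circ_iU$ gives a copy of $U$ precomposed or postcomposed with an axis. By definition \cite[Section~6]{BL}, precomposing with a pseudomap reindexes the adjoint equivalences $f^o_g\dashv f_g$, and postcomposing with a pseudomap $P$ applies $P_*$ to both adjoints. The axes and crossings of $U\circ_1U$ and $U\circ_2U$ are therefore those of $E(E,1)$ and $E(1,E)$.

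A \emph{word} $w$ in $(\cx_i)_{i\in I}$ is a binary bracketing of some ordering of $I$. It determines a Gray-category $\ct_w$, a frame $E_w$ on $(\cx_i)$ in $\ct_w$, and a Gray-functor $\pi_w\colon\ct_w\to\prod_i\cx_i$. For a single letter $i$ these are $\cx_i$ and two identities. For a product of words they are
\[
\ct_{ww'}=\ct_w\otimes\ct_{w'},\qquad E_{ww'}=E(E_w,E_{w'}),\qquad\pi_{ww'}=(\pi_w\times\pi_{w'})\pi .
\]
By \eqref{eq:E} and induction, $\pi_w\circ E_w=D$.

\subsection{Lifting Gray-functors}

\begin{lemma}\label{lem:chaotic}
Let $w$ be a left-bracketed word with first letter $0$. Then $E_w$ is tight in $0$. If $\cs$ is chaotic, then $H\mapsto H\circ E_w$ is a bijection from Gray-functors $\ct_w\to\cs$ to frames in $\cs$ that are tight in $0$.
\end{lemma}

\begin{proof}
We use induction on the length of $w$, the case of one letter being trivial. Write $\ct_w=\ct_{w'}\otimes\ca$.

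A frame $G$ in $\psd(\ca,\cc)$ gives a frame $G^+$ in $\cc$ with the extra variable $\ca$. Its axes in the new variable are the objects of $G$. Its axes and crossings in the old variables are those of the frames $\ev_a\circ G$. For $f$ in $\cx_i$ and $g$ in $\ca$ we put
\[
G^+\langle f,g\rangle=(G_if)_g,\qquad G^+\langle g,f\rangle=(G_if)^o_g .
\]
If $G$ is tight in $0$ then so is $G^+$, by \eqref{eq:C1}. If $H\colon\ct_w\to\cc$ has transpose $\tilde H\colon\ct_{w'}\to\psd(\ca,\cc)$, then $H\circ E_w=(\tilde H\circ E_{w'})^+$. Taking $H=1$ shows that $E_w$ is tight.

Now take $\cc=\cs$. All the $3$-cell components in Section~\ref{sec:psd} then exist uniquely and satisfy their axioms. So a $1$-cell of $\psd(\ca,\cs)$ is any family $(f_a,f_g,f_g^o)$ with $f_{1_a}=f^o_{1_a}=1$, a $2$-cell is any family $(\mu_a)$, and $\psd(\ca,\cs)$ is chaotic. In particular, equations between parallel $2$-cells, and invertibility of $2$-cells, are detected by the Gray-functors $\ev_a$.

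It follows that a pseudomap $G_i\colon\cx_i\pto\psd(\ca,\cs)$ with given values on objects amounts to pseudomaps $\ev_aG_i$ together with arbitrary $2$-cells $(G_if)_g$ and $(G_if)^o_g$ which are identities when $f$ or $g$ is. By \eqref{eq:C1}, it is a Gray-functor just when each $\ev_aG_i$ is one and \eqref{eq:tight} holds for $g$ in $\ca$. Likewise, a crossing of $G$ is a family of crossings indexed by the objects of $\ca$, and the conditions on it hold just when they hold at each object.

Thus $G\mapsto G^+$ is a bijection between the frames tight in $0$ in $\psd(\ca,\cs)$ and those in $\cs$. The inductive hypothesis, applied to the chaotic Gray-category $\psd(\ca,\cs)$, completes the proof.
\end{proof}

\begin{prop}\label{prop:lift}
Let $w$ be a left-bracketed word with first letter $0$, and let $R\colon\cv\to\cw$ be fully faithful on $3$-cells. Let $H\colon\ct_w\to\cw$ be a Gray-functor and $F$ a frame in $\cv$, tight in $0$, with $R\circ F=H\circ E_w$. Then there is a unique Gray-functor $L\colon\ct_w\to\cv$ with $RL=H$ and $L\circ E_w=F$.
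\end{prop}

\begin{proof}
By \eqref{eq:pullback}, the lifts of $H$ to $\cv$ correspond to the lifts of the composite $\ct_w\to\cw^\ch$ to $\cv^\ch$. The same holds for lifts of the frame $H\circ E_w$, since a tight frame in a pullback is a compatible pair of tight frames. By Lemma~\ref{lem:chaotic} for $\cv^\ch$ and $\cw^\ch$, the two sets of lifts are in bijection.
\end{proof}

\section{Comparison with the cartesian product}\label{sec:coherence}

In this section we prove that $\pi$ is fully faithful on $3$-cells. Put $\ct=\cx\otimes\ca$ and fix an object $z$ of $\cx$.

The idea is that each $1$-cell out of $z_a$ is equivalent, pseudonaturally, to one that moves first in $\ca$ and then in $\cx$. To build these equivalences one generator at a time, we must commute each generator past an arbitrary $1$-cell $u\colon z\to x$ of $\cx$. The components of $u$ do exactly this, and a copower will keep track of the dependence on $u$.

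\subsection{Copowers}\label{sec:copowers}

Let $\iota\colon\ct\to\cc$ be the Yoneda embedding into the Gray-category of enriched presheaves on $\ct$. We treat $\iota$ as an inclusion. (Only a small full sub-Gray-category of $\cc$ will be used, so size plays no role.) By \cite[Section~3.7]{Kelly}, $\cc$ has copowers. That is, there is a Gray-functor $\odot\colon\Gray\boxtimes\cc\to\cc$ with isomorphisms
\[
\cc(\ck\odot t,t')\cong[\ck,\cc(t,t')],
\]
Gray-natural in each variable.

We accordingly identify the $1$-, $2$- and $3$-cells from $\ck\odot t$ to $t'$ with $2$-functors $P$, pseudonatural transformations $\theta\colon P\to P'$ and modifications $\Theta\colon\theta\to\theta'$. At a $1$-cell $\mu\colon u\to u'$ of $\ck$ we orient the naturality cell as $\theta_\mu\colon\theta_{u'}\cdot P\mu\to P'\mu\cdot\theta_u$. The modification axiom then reads
\begin{equation}\label{eq:modification}
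[\theta_\mu;\Theta_u]=[\Theta_{u'};\theta'_\mu].
\end{equation}
In terms of the universal $2$-functor $e\colon\ck\to\cc(t,\ck\odot t)$, we have $Pu=Pe_u$, $\theta_u=\theta e_u$, $\Theta_u=\Theta e_u$ and $\theta_\mu=(\theta:e_\mu)^{-1}$. Since $e$ is Gray-natural in $t$ and $\ck$, we have the following rules.
\begin{enumerate}[(a)]
\item Whiskering and interchange with a cell $\omega$ of $\ct$ on the left, or with $\ck\odot\omega$ on the right, are computed at each object $u$ of $\ck$ by the same operation with $\omega$. If $\omega$ is a $2$-cell, the naturality cells of $\omega P$ and $P(\ck\odot\omega)$ are $(\omega:P\mu)^{-1}$ and $(P\mu:\omega)$.
\item For a $2$-functor $V\colon\ck'\to\ck$, whiskering by $V\odot t$ is restriction along $V$. For a pseudonatural transformation $\nu\colon V\to V'$, the component of $(\theta:\nu\odot t)$ at $u$ is $(\theta_{\nu_u})^{-1}$.
\end{enumerate}

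\subsection{A path to the normal form}

Put $\cy=\cx\boxtimes Q\ca$, and let $\gamma$ be the composite
\[
\cy\longrightarrow\cx\times Q\ca\xrightarrow{\ 1\times\delta\ }\cx\times\ca .
\]
By Section~\ref{sec:background}, $\gamma$ is fully faithful on $3$-cells. The axes $(-,a)$ and $(x,\kappa-)$, with identity crossings, form a frame in $\cy$ that is tight in $\cx$ and lies over $D$. Proposition~\ref{prop:lift} gives a Gray-functor $\bar\pi\colon\ct\to\cy$ with this frame and with $\gamma\bar\pi=\pi$.

The Gray-functor $\bar\pi$ sends every mixed cell to an identity. For $f_g$ and $f_g^o$ this holds by construction. The image of a mixed $3$-cell has equal source and target, because in $\cy$ the $1$-cells of each factor commute with the cells of the other. It also lies over an identity of $\cx\times\ca$, and so is an identity.

Let $\bar z\colon Q\ca\to\ct$ be the Gray-functor with $\bar z\kappa=z_{(-)}$, and let $N$ be the composite
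\[
\ct\xrightarrow{\ \bar\pi\ }\cx\boxtimes Q\ca\xrightarrow{\ \cx(z,-)\boxtimes\iota\bar z\ }\Gray\boxtimes\cc\xrightarrow{\ \odot\ }\cc .
\]
Thus $N(x_a)=\cx(z,x)\odot z_a$. On the two axes $N$ acts through the two variables of this expression, and it sends mixed cells to identities. The $2$-functor $(-)_a\colon\cx(z,x)\to\ct(z_a,x_a)$ corresponds to a $1$-cell
\[
j^x_a\colon N(x_a)\to x_a .
\]

\begin{prop}\label{prop:path}
There is a Gray-functor $J\colon\ct\to\cp\cc$ over $(N,\iota)\colon\ct\to\cc\times\cc$ with $J(x_a)=j^x_a$.
\end{prop}

\begin{proof}
We first construct a frame in $\cp\cc$ over $(N,\iota)\circ E$, tight in $\cx$, and then deal with the $3$-cells. Throughout, $\mu\colon u\to u'$ ranges over the $1$-cells of $\cx(z,x)$.

\smallskip
\emph{The axes in $\cx$.} The action of the Gray-functor $(-)_a$ on the homs $\cx(z,x)$ is Gray-natural in $x$ \cite[Section~1.8]{Kelly}, and hence so is $j^x_a$. It therefore defines a Gray-functor $\cx\to\cp\cc$ all of whose fillers and faces are identities.

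\smallskip
\emph{The axes in $\ca$.} We extend the $1$-cells $j^x_a$ to a lax transformation $j^x\colon\cx(z,x)\odot z_{(-)}\to x_{(-)}$ by putting
\[
(j^x_g)_u=u_g,\qquad (j^x_g)_\mu=\mu_g,\qquad (j^x_\psi)_u=u_\psi,\qquad(j^x_{h,g})_u=u_{h,g}.
\]
The equations $(1_u)_g=1$ and $(\mu'\cdot\mu)_g=[\mu'_g;\mu_g]$, together with the perturbation axiom, say that $j^x_g$ is pseudonatural. It is an equivalence because each $u_g$ is. By rule (a), the axiom \eqref{eq:modification} for $j^x_\psi$ is \eqref{eq:M1}, and for $j^x_{h,g}$ it is \eqref{eq:M2}. So these are invertible modifications.

We have $j^x_{1_a}=1$. The other axioms for $j^x$ are equations between modifications, and by rule (a) their components at $u$ are the same axioms for $u$. Hence $j^x$ is a lax transformation, and it gives a pseudomap $\ca\pto\cp\cc$.

\smallskip
\emph{The crossings.} Let $f\colon x\to y$ and $g\colon a\to b$. The axes assign to the paths $y_gf_a$ and $f_bx_g$ the fillers
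\[
\theta=j^y_g\,(\cx(z,f)\odot z_a)\qquad\text{and}\qquad\theta'=f_b\,j^x_g .
\]
By rule (b), $\theta_u=(fu)_g$ and $\theta_\mu=(f\mu)_g$. So \eqref{eq:C1} and \eqref{eq:C2} say that $\theta=\theta'\cdot(f_gj^x_a)$, and we may take $(1,f_g,1)$ as the crossing at $\langle f,g\rangle$.

By \eqref{eq:cylinder}, there is exactly one face $\Theta$ for which $(1,\eta_{f,g})$ is a $3$-cell
\[
1\to(1,f_g,1)\cdot(1,f^o_g,\Theta),
\]
namely $\Theta=\theta'\cdot(\eta_{f,g}\,j^x_a)$. We take this $(1,f^o_g,\Theta)$ as the crossing at $\langle g,f\rangle$. Equation \eqref{eq:cylinder} for $(1,\epsilon_{f,g})$ is then a triangle identity for $f^o_g\dashv f_g$. So the two crossings form an adjoint equivalence in $\cp\cc$, with unit $(1,\eta_{f,g})$ and counit $(1,\epsilon_{f,g})$. Both crossings are identities if $f$ or $g$ is.

The first equation of \eqref{eq:tight} holds because it holds in $\cc\times\cc$ and, by \eqref{eq:whisker}, both sides have identity faces. For the second, whisker and compose the adjoint equivalences for $f$ and $f'$ in $\cp\cc$. By \eqref{eq:C1}, the resulting left adjoint lies over $(1,(f'f)^o_g)$ and the resulting unit is $(1,\eta_{f'f,g})$. By the uniqueness of $\Theta$, this left adjoint is the crossing at $\langle g,f'f\rangle$.

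\smallskip
\emph{The $3$-cells.} Let $\cp'=(\cc\times\cc)\times_{(\cc\times\cc)^\ch}(\cp\cc)^\ch$. This is $\cp\cc$ with the condition \eqref{eq:cylinder} on $3$-cells dropped, and $\cp'\to\cc\times\cc$ is fully faithful on $3$-cells. Proposition~\ref{prop:lift} gives a Gray-functor $J\colon\ct\to\cp'$ over $(N,\iota)$ with the frame just constructed.

To show that $J$ lands in $\cp\cc$, it suffices to show that its transpose $\cx\to\psd(\ca,\cp')$ lands in $\psd(\ca,\cp\cc)$. As $\cp\cc$ is closed in $\cp'$ under inverses, this means checking \eqref{eq:cylinder} for the $3$-cells on the axes and for the mixed $3$-cells \eqref{eq:mixed}. We have already done so for the axes, for $\eta_{f,g}$ and for $\epsilon_{f,g}$. There remain $f_\psi$, $f_{h,g}$ and $\phi_g$.

By \eqref{eq:whisker} and rules (a) and (b), $J$ gives the whiskered $2$-cells in their boundaries the following faces.
\[
\renewcommand{\arraystretch}{1.3}
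\begin{array}{c|c@{\qquad\qquad}c|c}
\text{$2$-cell}&\text{face at }u&\text{$2$-cell}&\text{face at }u\\ \hline
f_bx_\psi&f_bu_\psi&y_\psi f_a&(fu)_\psi\\
f_cx_{h,g}&f_cu_{h,g}&y_{h,g}f_a&(fu)_{h,g}\\
f_hx_g&(f_h:u_g)^{-1}&y_hf_g&1\\
\phi_bx_g&(\phi_b:u_g)^{-1}&y_g\phi_a&(\phi u)_g^{-1}
\end{array}
\]
The $2$-cells $f_g$ themselves have identity faces, and $N$ sends the three $3$-cells to identities. So the components at $u$ of the three instances of \eqref{eq:cylinder} are
\begin{align*}
[f_bu_\psi;\,f_\psi u_a]&=(fu)_\psi,\\
[(f_h:u_g)^{-1};\,f_cu_{h,g};\,f_{h,g}u_a]&=(fu)_{h,g},\\
[(\phi u)_g^{-1};\,\phi_gu_a]&=(\phi_b:u_g)^{-1}.
\end{align*}
These are \eqref{eq:C3}, \eqref{eq:C4} and a rearrangement of \eqref{eq:C5}.
\end{proof}

\subsection{The coherence theorem}

\begin{thm}\label{thm:coherence}
For all Gray-categories $\cx$ and $\ca$, the comparison $\pi\colon\cx\otimes\ca\to\cx\times\ca$ is fully faithful on $3$-cells. Consequently, so is $\pi_w$ for every word $w$.
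\end{thm}

\begin{proof}
Since $z$ was arbitrary, it suffices to consider the hom $2$-category $\ct(z_a,x_b)$. On it, the fillers and faces assigned by $J$ form a pseudonatural equivalence
\[
(-)\,j^z_a\simeq j^x_b\,N(-)\colon\ \ct(z_a,x_b)\to\cc(N(z_a),x_b).
\]
Precompose with $e=e_{1_z}\colon z_a\to\cx(z,z)\odot z_a$. As $j^z_ae=1$, the identity $2$-functor of $\ct(z_a,x_b)$ is pseudonaturally equivalent to $j^x_bN(-)e$.

A Gray-functor out of $\cx\boxtimes Q\ca$ acts on homs by applying its two partial Gray-functors and composing \cite[Section~1.4]{Kelly}. Gray-naturality of $e$ and of $j$ gives
\[
(\cx(z,z)\odot\bar zv)\,e=e\,(\bar zv)\qquad\text{and}\qquad j^x_b\,(\cx(z,u)\odot z_b)\,e=u_b,
\]
as $2$-functors of $v\in Q\ca(a,b)$ and of $u\in\cx(z,x)$ respectively. Therefore $j^x_bN(-)e=M\bar\pi$, where $M$ is the $2$-functor
\[
\cx(z,x)\otimes_GQ\ca(a,b)\xrightarrow{\ (-)_b\otimes_G\bar z\ }\ct(z_b,x_b)\otimes_G\ct(z_a,z_b)\xrightarrow{\ \text{composition}\ }\ct(z_a,x_b).
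\]

Being equivalent to the identity, $M\bar\pi$ is locally fully faithful. Moreover $\pi M=\gamma$, since $\pi$ preserves composition and satisfies $\pi(-)_b=(-,b)$ and $\pi\bar z=(z,\delta-)$. Hence $M$ is locally faithful. It follows that $\bar\pi$ is locally fully faithful on $\ct(z_a,x_b)$, and then so is $\pi=\gamma\bar\pi$.

The claim about $\pi_w$ follows by induction, because Gray-functors that are fully faithful on $3$-cells are closed under products and composition.
\end{proof}

\section{Constructing the symmetry and verifying the axioms}\label{sec:symmetry}

In this section we single out a class of maps between tensor products which has at most one member out of any left-bracketed word into any given word. We then observe that every map occurring in the axioms belongs to this class.

\subsection{Canonical maps}

\begin{defn}
Let $w$ and $v$ be words in the same family $(\cx_i)_{i\in I}$. A Gray-functor $H\colon\ct_w\to\ct_v$ is \emph{canonical} if $H\circ E_w=E_v$ and $\pi_vH=\pi_w$.
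\end{defn}

\begin{prop}\label{prop:canonical}
If $w$ is left-bracketed, there is at most one canonical Gray-functor $\ct_w\to\ct_v$. If $v$ is also left-bracketed and has the same first letter, there is exactly one.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:coherence}, we may apply Proposition~\ref{prop:lift} with $R=\pi_v$ and $H=\pi_w$. It shows that a lift $L$ of $\pi_w$ is determined by $L\circ E_w$, which is the first claim. For the second, $E_v$ is tight in the common first letter by Lemma~\ref{lem:chaotic}, and $\pi_v\circ E_v=D=\pi_w\circ E_w$. So we may take $F=E_v$.
\end{proof}

\begin{lemma}\label{lem:closure}
\begin{enumerate}[(i)]
\item[]
\item Identities, composites and tensor products of canonical Gray-functors are canonical.
\item Let $H$ be canonical for words in a family $(\cy_m)$, where $\cy_m=\ct_{w_m}$. Then $H$ is canonical for the words obtained by substituting $w_m$ for each letter $m$.
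\item The associator $\alpha\colon(\cx\otimes\ca)\otimes\cb\to\cx\otimes(\ca\otimes\cb)$ is canonical.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear for identities and composites. For tensor products it follows from the second equation of \eqref{eq:E} and the naturality of $\pi$.

(ii) By induction on $w$ and associativity of substitution, the word obtained from $w$ has frame $E_w(E_{w_m})_m$ and comparison $(\prod_m\pi_{w_m})\pi_w$. The same holds for $v$, so both conditions are inherited.

(iii) The condition on frames is the third equation of \eqref{eq:E}. For the other we use naturality and the two skew monoidal axioms $l\alpha=l\otimes1$ and $(1\otimes l)\alpha(r\otimes1)=1$. They give
\begin{align*}
\pi_2\alpha&=l\,\alpha\,(({!}\otimes1)\otimes1)=\pi_2\otimes1,\\
\pi_1\alpha&=r^{-1}(1\otimes l)\,\alpha\,((1\otimes{!})\otimes{!})=r^{-1}(\pi_1\otimes{!})=\pi_1\pi_1 .
\end{align*}
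By naturality of $\pi$, the first line shows that $\alpha$ commutes with the projections to $\ca$ and $\cb$. The second shows that it commutes with the projection to $\cx$.
\end{proof}

\subsection{The symmetric skew monoidal structure}

\begin{thm}\label{thm:main}
The skew monoidal category $(\GCat,\otimes_p,\one)$ is symmetric.
\end{thm}

\begin{proof}
Let $s\colon(\cx\otimes\ca)\otimes\cb\to(\cx\otimes\cb)\otimes\ca$ be the canonical Gray-functor given by Proposition~\ref{prop:canonical}, and write $w$ and $v$ for its source and target words.

To see that $s$ is natural, take Gray-functors $H_0$, $H_1$ and $H_2$ out of $\cx$, $\ca$ and $\cb$. By \eqref{eq:E}, both paths around the naturality square carry $E_w$ to $E_v(H_i)_i$. By naturality of $\pi$, both become $(\prod_iH_i)\pi_w$ on composing with $\pi_v$. They are therefore equal, by Theorem~\ref{thm:coherence} and Proposition~\ref{prop:lift}.

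By Lemma~\ref{lem:closure}, the two sides of $ss=1$, and the two sides of each equation in \eqref{eq:axioms}, are canonical Gray-functors between the same pair of words. In each case the source word is left-bracketed. So the two sides are equal by Proposition~\ref{prop:canonical}.
\end{proof}

\begin{cor}
The skew multicategory $\mathbb P\mathbf{sd}$ associated to $(\GCat,\otimes_p,\one)$ is symmetric. In particular, so is its multicategory of loose multimaps.
\end{cor}

\begin{proof}
By \cite[Theorem~5.9]{BLack}, a symmetry on a skew monoidal category induces one on its associated skew multicategory.
\end{proof}

\end{document}
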